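# A unitary IIB matrix model with exact supersymmetry at finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a type IIB matrix model with ten unitary matrices which has U(1)¹⁰ symmetry and an exact off-shell supercharge. Its effective action for generic BPS backgrounds vanishes to all loop orders, at finite N and for every flux.

---

The IIB matrix model [1], a candidate for a non-perturbative definition of superstring theory, has the action

$$
S_{\rm IKKT}=-\frac1{g^2}{\rm Tr}\Big(\frac14[A_\mu,A_\nu]^2+\frac12\bar\Psi\Gamma^\mu[A_\mu,\Psi]\Big),\qquad \mu,\nu=1,\dots,10. \tag{1}
$$

There are two reasons to replace the hermitian $A_\mu$ by unitary matrices $U_\mu=e^{iA_\mu}$. Space-time becomes a torus, with translations realized as the U(1)¹⁰ symmetry $U_\mu\to e^{i\alpha_\mu}U_\mu$. Moreover, the BPS backgrounds

$$
U^0_\mu U^0_\nu=z_{\mu\nu}U^0_\nu U^0_\mu ,\qquad z_{\mu\nu}=e^{if_{\mu\nu}}\ \text{a c-number}, \tag{2}
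$$

exist at finite $N$ with non-zero flux $f_{\mu\nu}$, as the clock and shift matrices show.

The difficulty is to keep supersymmetry. In the overlap formulation of Kitsunezaki and Nishimura [2], a one-loop potential between the eigenvalues survives. Tada and Tsuchiya [3] doubled the bosons to match the doubled fermions, and obtained a one-loop cancellation on (2). It holds at leading order in $1/N$ and assumes $f_{\mu\nu}=O(1/N)$. They found no supersymmetry transformation of their action, and left the two-loop order open.

Exact supercharges have since been built in lattice gauge theory. Sugino's construction [4], reduced to one site, makes eight of the matrices unitary and leaves two hermitian. Its two-dimensional variant with unitary scalars [5] is not invariant under their separate phase rotations. The Kaplan–Ünsal model [6] and its twisted reductions [7,8] use five non-compact complex matrices, and for lattices of that kind the vacuum energy is known to vanish to all orders [9,10]. To our knowledge, no earlier model has an exact dynamical supercharge together with ten compact, translation-invariant directions.

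Here we give such a model and compute its effective action on (2) to all orders, with no expansion in $1/N$ and no restriction on the flux. There are two new ingredients. One is a smooth, translation-invariant substitute for $\log U$, which allows the last two directions to be compactified. The other is a term which makes backgrounds of arbitrary flux non-degenerate.

We begin by locating the obstruction. Write $\phi=A_9+iA_{10}$, $\bar\phi=\phi^\dagger$ and $\delta_\lambda Z=i[\lambda,Z]$. Split the sixteen fermions into $\psi_m$ ($m\le8$), $\chi_a$ ($a\le7$) and $\eta$. With auxiliary matrices $H_a$, one supercharge of (1) acts as $QA_m=\psi_m$, $Q\psi_m=i[\phi,A_m]$ and

$$
Q\phi=0,\quad Q\bar\phi=\eta,\quad Q\eta=i[\phi,\bar\phi],\quad Q\chi_a=H_a,\quad QH_a=i[\phi,\chi_a], \tag{3}
$$

so that $Q^2=\delta_\phi$. It is known [11,4] that (1) equals $QV_{\rm IKKT}/g^2$ after $H_a$ is eliminated, where

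$$
V_{\rm IKKT}={\rm Tr}\Big[\sum_{a\le7}\chi_a\big(\tfrac12H_a-i\Omega_a\big)-\frac i2\sum_{m\le8}\psi_m[A_m,\bar\phi]-\frac i8\eta[\phi,\bar\phi]\Big], \tag{4}
$$

$$
\Omega_a=F_{a8}+\tfrac12\sum_{\mu,\nu\le7}C_{a\mu\nu}F_{\mu\nu}. \tag{5}
$$

Here $F_{\mu\nu}=i[A_\mu,A_\nu]$, and $C_{a\mu\nu}$ are the octonion structure constants.

Suppose that a smooth unitary model with the same fields had a $Q$ which squares off shell to $\delta_\phi$ and acts on diagonal matrices $U_\mu={\rm diag}(e^{i\theta^j_\mu})$ as the hermitian $Q$ does. Then $[Q,Q^2]=0$ gives $Q\phi=0$ for the traceless parameter $\phi$. On diagonal bosonic configurations, $\phi$ is therefore independent of $\theta^j_m$ and holomorphic in $\theta^j_9+i\theta^j_{10}$. Being periodic, it is constant, which contradicts $\phi\simeq A_9+iA_{10}$. We shall instead keep $\phi$ as an auxiliary matrix and tie it to $U_9,U_{10}$ through the action.

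This relation has to involve traces. Otherwise $\phi_j=h(\theta^j)$, up to a common shift, on diagonal backgrounds. Translation invariance of $\phi_j-\phi_k$ would then make $h-h(0)$ a continuous homomorphism from the torus to $\mathbb C$, hence zero.

We are thus led to the following function. For $U\in U(N)$ put

$$
\rho(\alpha)=\frac{|\det(U-e^{i\alpha})|^2}{\int_0^{2\pi}\frac{d\beta}{2\pi}|\det(U-e^{i\beta})|^2}=\sum_{|l|\le N}\rho_l\,e^{il\alpha},\qquad
L(U)=\Big[\sum_{l\ne0}\frac{i\rho_l}{l}\,U^l\Big]_{\rm traceless}. \tag{6}
$$

The denominator is the sum of the squared moduli of the coefficients of the characteristic polynomial, so it is at least 2. Hence $L$ is real analytic on all of $U(N)$. It is hermitian and gauge covariant. Under $U\to e^{i\beta}U$ we have $\rho_l\to e^{-il\beta}\rho_l$, and therefore

$$
L(e^{i\beta}U)=L(U). \tag{7}
$$

The function $\sum_{l\neq0}(i\rho_l/l)e^{il\alpha}$ has derivative $1-\rho$, and $\rho$ has a double zero at each eigenvalue $e^{i\theta_j}$ of $U$. The eigenvalues of $L$ thus obey

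$$
L_j-L_k=\theta_j-\theta_k-\int_{\theta_k}^{\theta_j}\rho\,d\alpha=\theta_j-\theta_k+O\big((\theta_j-\theta_k)^3\big). \tag{8}
$$

So $L$ acts as a logarithm on every cluster of nearby eigenvalues, wherever it lies on the circle. For $N=2$ one finds $L_1-L_2=3\sin p/(2+\cos p)$, with $p=\theta_1-\theta_2$.

Next we remove the dependence on the flux. Let $P_{\mu\nu}=U_\mu U_\nu U_\mu^\dagger U_\nu^\dagger$ and $t_{\mu\nu}={\rm Tr}P_{\mu\nu}/N$. The Hessian of ${\rm Re}\,{\rm Tr}P_{\mu\nu}$ at (2) carries a factor $\cos f_{\mu\nu}$, which is the origin of the assumption on the flux in [3]. We use instead

$$
F_{\mu\nu}=\frac1{2i}\big(\bar t_{\mu\nu}P_{\mu\nu}-t_{\mu\nu}P^\dagger_{\mu\nu}\big), \tag{9}
$$

which is traceless and hermitian, and vanishes on every background (2). We also define

$$
d_\mu\lambda=\lambda-U_\mu\lambda U_\mu^\dagger,\qquad D=\sum_{\mu=1}^{10}d_\mu,\qquad K_\mu=D^\dagger\sum_{\nu=1}^{10}F_{\mu\nu}, \tag{10}
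$$

where $D^\dagger\lambda=\sum_\mu(\lambda-U_\mu^\dagger\lambda U_\mu)$.

We can now write down the model. From here on, the index $a$ takes the nine values $1,\dots,7,9,10$. The variables are ten $U_\mu\in U(N)$ and the traceless matrices $\psi_\mu$, $\chi_a$, $\eta$, $H_a$ and $\phi=Y_9+iY_{10}$, with $H_a$, $Y_9$, $Y_{10}$ hermitian. The supercharge is given by (3) together with Sugino's rule [4], applied to all ten directions:

$$
QU_\mu=i\psi_\mu U_\mu,\qquad Q\psi_\mu=i\psi_\mu\psi_\mu+d_\mu\phi . \tag{11}
$$

With $\Omega_a$ built from (9), and a real parameter $r$, we set

$$
s_a=\Omega_a+rK_a\quad(a\le7),\qquad s_a=L(U_a)-Y_a+rK_a\quad(a=9,10). \tag{12}
$$

The action is

$$
S=\frac1{g^2}QV,\qquad V={\rm Tr}\Big[\sum_a\chi_a\big(\tfrac12H_a-is_a\big)+\frac12\sum_\mu w_\mu\,\psi_\mu\,d_\mu\bar\phi\Big], \tag{13}
$$

where $w_1=\dots=w_8=1$ and $w_9=w_{10}=\frac12$. We use the Haar measure for $U_\mu$ and flat measures for the other variables.

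From (11), $Q^2U_\mu=i(d_\mu\phi)U_\mu=\delta_\phi U_\mu$. Since $\psi_\mu=-i(QU_\mu)U_\mu^\dagger$ and $Q$ commutes with $\delta_\phi$, we have $Q^2=\delta_\phi$ on every variable. As $V$ is gauge invariant, $QS=0$.

The measure is invariant too. In local coordinates $X$ on the group, the Jacobian from $\psi$ to $QX$ cancels the Haar density, so $dU\,d\psi=dX\,d(QX)$. In these variables no variation contains the variable being varied.

By (7), the action has U(1)¹⁰ symmetry. As in (1), the sixteen trace components $\xi$ of the fermions decouple. They can be restored by adding $i(\bar\epsilon\Gamma_\mu\xi)U_\mu$ to $QU_\mu$, with $Q\xi=0$ and $\epsilon$ the spinor that defines $Q$. The sixteen shifts of $\xi$ are then exact symmetries, and their anticommutators with $Q$ are the translations.

After integrating over $H_a$, the bosonic action is

$$
g^2S_{\rm bos}=\frac12\sum_a{\rm Tr}\,s_a^2+\frac12\sum_\mu w_\mu{\rm Tr}\big[(d_\mu Y_9)^2+(d_\mu Y_{10})^2\big]. \tag{14}
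$$

The matrices $Y_9,Y_{10}$ have a uniformly positive quadratic form. They are therefore auxiliary, and the integral converges.

Let us check that (13) reduces to the IIB model. Put $U_\mu=e^{iX_\mu}$ with $X_\mu$ small and traceless. Then

$$
F_{\mu\nu}=i[X_\mu,X_\nu]+O(X^3),\qquad K_\mu=O(X^3),\qquad L(U_a)=X_a+O(X^3). \tag{15}
$$

For $a=9,10$ we may take $s_a$ and $Qs_a$ as variables in place of $X_a$ and $QX_a$; the two Jacobians cancel. Assign the orders

$$
X_m,\phi\sim\varepsilon,\qquad \psi_m,\chi_a,\eta\sim\varepsilon^{3/2},\qquad H_a,s_9,s_{10}\sim\varepsilon^2,\qquad Qs_9,Qs_{10}\sim\varepsilon^{5/2}.
$$

At leading order, $X_9=Y_9$, $X_{10}=Y_{10}$, $\psi_9=\eta/2$ and $\psi_{10}=i\eta/2$. Since $d_\mu\simeq-i[X_\mu,\cdot\,]$, the terms $\mu=9,10$ of (13) add up to $-\frac i8{\rm Tr}\,\eta[\phi,\bar\phi]$. Hence

$$
V=V_{\rm IKKT}+\sum_{a=9,10}{\rm Tr}\,\chi_a\big(\tfrac12H_a-is_a\big)+O(\varepsilon^{9/2}). \tag{16}
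$$

The remainder drops out of $S$ as $\varepsilon\to0$ with $g\propto\varepsilon^2$. The second term integrates to a constant, because $Qs_a$ sets $\chi_a=0$ and the integral over $H_a,s_a$ is a free Gaussian. What remains is (1), with its ten bosons and sixteen fermions.

We turn to the backgrounds (2). On them the operators $u_\mu\lambda=U^0_\mu\lambda U_\mu^{0\dagger}$ commute, and we denote their joint eigenvalues by $e^{ip_\mu}$. For $a=9,10$ set $Y^0_a=L(U^0_a)$. Covariance and (7) give

$$
u_\mu Y_a^0=L(z_{\mu a}U^0_a)=Y^0_a .
$$

Thus $d_\mu\phi^0=0$ and $s_a=0$. Every solution of (2), with $H_a$ and the fermions set to zero, is $Q$-invariant and is an absolute minimum of (14).

We need the standard structure of these solutions. Let $T_\mu$ and $T'_\mu$ be irreducible solutions with the same flux. The maps $J\mapsto T_\mu JT_\mu'^\dagger$ commute, so they have a common eigenvector. By Schur's lemma, $T'$ is then equivalent to $T$ up to phases. The general solution is therefore

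$$
U^0_\mu=\bigoplus_{j=1}^{N/n}e^{i\theta^j_\mu}\,T_\mu , \tag{17}
$$

where the size $n$ of $T_\mu$ is fixed by the flux. Taking determinants gives $z_{\mu\nu}^n=1$. So $T_\mu^n$ is a scalar, and there are finitely many fluxes for each $N$.

The matrix $\phi^0$ is a scalar on each block of (17), the same on equivalent blocks. We call the background *separated* if it takes different values on inequivalent blocks. The difference of its values on two blocks is analytic in the $\theta$'s, and by (8) it is not identically zero. Almost every background of each flux is thus separated. Separated backgrounds may contain coincident blocks, and so may have a non-abelian unbroken gauge group.

Split the traceless hermitian matrices into the zero modes $\mathfrak k$, which have $p=0$, and their orthogonal complement $\mathfrak m$. As in [3], the effective action $W$ is obtained by integrating over $\mathfrak m$, with the zero modes held at the background. Beyond one loop this has to be done in a way that respects supersymmetry. We do so by combining $Q$ with the BRS transformation, as in [12].

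Write $U_\mu=e^{iX_\mu}U^0_\mu$, and fix the gauge by setting the $\mathfrak m$ component of $\sum_\mu X_\mu$ to zero. At $X=0$ the Faddeev–Popov operator is $D$. It is invertible on $\mathfrak m$, because its eigenvalues have real part $\sum_\mu(1-\cos p_\mu)>0$. Introduce ghosts $b,c$ and a multiplier $B$, all in $\mathfrak m$. Put $\Lambda=\delta_{\phi^0}$ and $\bar\Lambda=\delta_{\bar\phi^0}$. Define $q=Q+\delta_c$ on the original variables, and

$$
qc=\phi^0-\phi+ic^2,\qquad qb=B,\qquad qB=\Lambda b . \tag{18}
$$

On the original variables, $q^2$ is the gauge transformation with parameter $\phi+qc-ic^2=\phi^0$. Also $q^2c=-i[c,\phi]+i[qc,c]=\Lambda c$. Hence $q^2=\Lambda$ throughout. The gauge-fixed action is $q\mathcal V/g^2$, with

$$
\mathcal V=V+i\,{\rm Tr}\,b\sum_\mu X_\mu . \tag{19}
$$

It differs from the Faddeev–Popov action by a term $b\,QX$. This term does not contribute, since the integral over $c$ already saturates $b$.

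Now take as variables

$$
y=(X_\mu,\ \bar\phi-\bar\phi^0;\ \chi_a,\ c,\ b),\qquad y'=qy .
$$

Up to sign, the $y'$ differ from $QX_\mu,\eta,H_a,\phi-\phi^0,B$ only by shifts, so the measure is flat. In these variables the symmetry is linear:

$$
qy=y',\qquad qy'=\Lambda y . \tag{20}
$$

Setting the $\mathfrak k$ components of all $y$ and $y'$ to zero is consistent with (20), and we define

$$
e^{-W}=\int_{\mathfrak m}dy\,dy'\ \exp\big(-q\mathcal V/g^2\big), \tag{21}
$$

expanded in loops about $y=y'=0$. For each generator of $\mathfrak m$ there are 11 even and 11 odd variables $y$, hence 22 even and 22 odd variables in all. The expansion therefore starts at order $g^0$.

We first evaluate the one-loop term. Let $\bar\varphi=\bar\phi-\bar\phi^0$, let $\varphi=-qc=\delta Y_9+i\,\delta Y_{10}$ be its conjugate, and let $\delta s_a$ be the linear part of $s_a$. At linear order $\psi_\mu=X'_\mu-d_\mu c$, so the quadratic part of $\mathcal V$ is

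$$
\mathcal V_2={\rm Tr}\Big[\sum_a\chi_a\big(\tfrac12H_a-i\,\delta s_a\big)+\frac12\sum_\mu w_\mu(X'_\mu-d_\mu c)(d_\mu\bar\varphi+\bar\Lambda X_\mu)+ib\sum_\mu X_\mu\Big]. \tag{22}
$$

Here $d_\mu=1-u_\mu$. The integral over $B$ imposes $\sum_\mu X_\mu=0$, and the one over $H_a$ leaves the bosonic form

$$
\frac12\sum_a{\rm Tr}(\delta s_a)^2+\frac12\sum_\mu w_\mu\sum_{a=9,10}{\rm Tr}\big(d_\mu\delta Y_a+i[Y^0_a,X_\mu]\big)^2 . \tag{23}
$$

Let $\mathfrak m_0$ be the part of $\mathfrak m$ that commutes with $Y^0_9$ and $Y^0_{10}$, and let $\mathfrak m_1$ be its orthogonal complement. The operator $\Lambda$ vanishes on $\mathfrak m_0$ and is invertible on $\mathfrak m_1$. The two parts do not mix in (22), which is invariant under conjugation by $e^{i\alpha Y_a^0}$.

On $\mathfrak m_0$, eliminate $X_8=-\sum_aX_a$, and let $M$ be the real matrix $\partial s_a/\partial X_{a'}$ acting on nine copies of $\mathfrak m_0$. The bosonic integral is proportional to $(|\det M|\det\Delta)^{-1}$, where $\Delta=\sum_\mu w_\mu d_\mu^\dagger d_\mu>0$. The fermionic part of $q\mathcal V_2$ is

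$$
{\rm Tr}\Big[i\sum_a\chi_a\,q\delta s_a+\tfrac12c\,\Delta\eta-\tfrac12\sum_\mu w_\mu X'_\mu d_\mu\eta-ib\sum_\mu X'_\mu\Big]. \tag{24}
$$

The integral over $b$ imposes $\sum_\mu X'_\mu=0$. The one over $c$ gives $\det\Delta$ and imposes $\eta=0$. The remaining integral gives $\det M$. Thus $\mathfrak m_0$ contributes

$$
\frac{\det M\,\det\Delta}{|\det M|\,\det\Delta}={\rm sign}\det M . \tag{25}
$$

We have absorbed into the measure one numerical constant per generator, which is independent of $g$, $r$ and the background.

On $\mathfrak m_1$, the second term of (23) is positive definite by itself. Indeed, suppose it vanishes. Summing $d_\mu\delta Y_a+i[Y^0_a,X_\mu]=0$ over $\mu$ gives $D\,\delta Y_a=0$. Hence $\delta Y_a=0$, and then $X_\mu=0$.

To evaluate this part, collect the even variables into $v$ and the odd ones into $\zeta$. Write (20) as $qv=R_1\zeta$, $q\zeta=R_2v$, and let $S_B$, $S_F$ be the two Hessians. Invariance under $q$ gives

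$$
S_BR_1+R_2^TS_F=0,\qquad \det R_1=\pm\det R_2=\pm(\det\Lambda)^{11}. \tag{26}
$$

So $\det S_F=\pm\det S_B$, and the fourth power of the Gaussian integral is a fixed number. The integral therefore cannot change under a continuous deformation that preserves $q$-invariance and the positivity of (23).

We deform in two steps. First interpolate linearly from $\delta s_a$ to $X_a$. Then scale $Y^0_9,Y^0_{10}$ to zero in (20) and (22). The form (23) stays positive definite, including at the end point, so the integral is continuous there too. The end point is the case (25) with $M=1$. Hence $\mathfrak m_1$ contributes exactly 1.

The higher loops are controlled by Witten's argument [13]. If $\det M\ne0$, the quadratic action is non-degenerate. Each order of (21) is then a finite Gaussian integral of a polynomial, in which one may integrate by parts. The vector field (20) has no divergence, and $q^2\mathcal V=\Lambda\mathcal V=0$. Order by order, therefore,

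$$
\frac{\partial}{\partial(1/g^2)}\,e^{-W}=-\int dy\,dy'\ q\big(\mathcal V\,e^{-q\mathcal V/g^2}\big)=0 . \tag{27}
$$

All terms beyond one loop vanish.

It remains to examine $\det M$, and this is where $K_a$ is needed. Using (2),

$$
P_{\mu\nu}=z_{\mu\nu}\,e^{iX_\mu}e^{iu_\mu X_\nu}e^{-iu_\nu X_\mu}e^{-iX_\nu}.
$$

The phase cancels in (9), so $\delta F_{\mu\nu}=d_\nu X_\mu-d_\mu X_\nu$ for every flux. In our gauge this gives $\delta K_a=D^\dagger DX_a$, and so

$$
M=M_0+r\,D^\dagger D . \tag{28}
$$

The matrix $M_0$ comes from the derivatives of $\Omega_a$ and $L$. These are smooth on the compact space $U(N)^{10}$, so $\|M_0\|\le C_N$ uniformly in the background.

On a separated background, $\mathfrak m_0$ connects only equivalent blocks, so $u_\mu^n=1$ there. If $n=1$, then $\mathfrak m_0=0$ and (25) equals 1. Otherwise each mode has some $p_\mu$ that is a non-zero multiple of $2\pi/n$, and $|D|\ge1-\cos(2\pi/N)$. For

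$$
r>r_0(N)=\frac{C_N}{\big(1-\cos(2\pi/N)\big)^2}
$$

the symmetric part of $M$ is then positive, and $\det M>0$.

One may also keep $r$ independent of $N$. For almost all $\theta$ in (17), $\mathfrak m_0$ consists of the traceless parts of the diagonal blocks. On this fixed space, $\det M$ is analytic in $\theta$. By (28) it is a polynomial in $r$ with positive leading coefficient. Choose one $\theta$ for each $N$ and each flux, and exclude the roots of these countably many polynomials. For any other $r$, $\det M$ is non-zero for almost all $\theta$. On an irreducible background it does not depend on $\theta$.

Finally, gauge covariance and U(1)¹⁰ invariance imply that $M$ commutes with the $u_\mu$. For odd $n$, the momenta in $\mathfrak m_0$ come in distinct pairs $\pm p$ with complex conjugate determinants, so $\det M\ge0$.

We have arrived at the main result. **The model (13) has an exact off-shell supercharge and U(1)¹⁰ symmetry at every $N$, and it reduces to (1) for small fields. On every BPS background (2) with $\det M\ne0$,**

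$$
e^{-W}={\rm sign}\det M\qquad\textbf{to all orders in }g . \tag{29}
$$

**For $r>r_0(N)$, $W=0$ on all separated backgrounds. For every flux, these include all irreducible backgrounds and almost all reducible ones. For a fixed $r$ outside a countable set, (29) holds at every $N$ and every flux, on all irreducible and almost all reducible backgrounds, and the sign is $+$ when $n$ is odd.**

We add some remarks on the scope of this result.

First, the IIB model is recovered on any stack of coincident blocks, not only near $U_\mu=1$. Suppose $k$ blocks of (17) coincide, and restrict the fluctuations to the unbroken $su(k)$. They commute with $U^0_\mu$, and (8) applies to each cluster of eigenvalues. The $su(k)$ components of $F$, $K$ and $L$ thus obey (15), and (16) follows as before.

Second, an irreducible background, such as the clock and shift pair, has no zero modes, and for it the cancellation extends beyond perturbation theory. Take a flux with $n=N$ and $\det M\neq0$. Impose an admissibility condition of the type used in [14,5],

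$$
\kappa=1-\delta^{-2}\sum_{\mu<\nu}{\rm Tr}\,|P_{\mu\nu}-z_{\mu\nu}|^2>0,
$$

and replace $V$ by $V/\kappa$. For small $\delta$ this region is a small neighborhood of the BPS orbit, and by non-degeneracy (14) vanishes there only on that orbit. The weight $e^{-S_{\rm bos}/\kappa}$ then vanishes to all orders at the boundary, so the argument of (27) applies to the full convergent integral. At every $g$, that integral equals its $g\to0$ limit, which is (29) times the volume factor of the orbit.

Some such condition, or an operator insertion, is needed for non-perturbative use, because the unrestricted integral has Neuberger's zero [15]. Scaling the $U$-dependent terms of $V$ to zero leaves that integral unchanged and removes $\psi_\mu$ from the action.

Third, on a reducible background, $W$ is the effective action of the zero modes at the supersymmetric point, where the fermionic and auxiliary zero modes vanish. We make no claim about terms containing those modes, including a possible term linear in $H_a$. The fermionic terms are non-zero already in the hermitian model [16].

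Lastly, (13) keeps one of the sixteen dynamical supercharges and is not hypercubically symmetric. The other supercharges and SO(10) are recovered in the limit (16), which we have established at the level of the action. With flux in the directions 9 and 10, the fluctuations depend on $K_a$, and we do not claim that they describe noncommutative Yang–Mills theory. Our result also does not decide what happens at two loops for the action of [3] itself.

To summarize, the function (6) allows all ten directions of the IIB matrix model to be compactified while keeping translation invariance and an exact supercharge. The cancellation found in [3] at one loop, large $N$ and small flux holds in the model (13) to all loop orders, at finite $N$ and for every flux.
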